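\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\title{Entropy numbers of embeddings of weighted Sobolev spaces with
weights depending on the distance to an $h$-set: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\mes}{mes}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\renewcommand{\thetrma}{\Alph{trma}}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short self-contained proof of Vasil'eva's order
estimates \cite[Theorems 1--3]{V1} for the entropy numbers of weighted
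Sobolev embeddings on a John domain.

\begin{Def}
The $k$-th entropy number $e_k(T)$ of a bounded linear operator
$T:X\to Y$ is the infimum of those $\varepsilon>0$ for which the image
of the unit ball of $X$ can be covered by $2^{k-1}$ balls of radius
$\varepsilon$ in $Y$.
\end{Def}

Birman and Solomyak \cite{BS} estimated the entropy of Sobolev classes
on a cube by piecewise polynomial approximation. Sch\"utt \cite{Sch}
found the entropy numbers of finite-dimensional balls, and K\"uhn
\cite{K2,K3,K4} found those of diagonal operators with slowly
decreasing entries. Triebel \cite{Tr} considered Sobolev spaces with a
weight singular at one point. Lifshits \cite{Li} and Lifshits and
Linde \cite{LL} treated critical summation operators on trees by
approximations adapted to the individual element.

Vasil'eva \cite{V1} allowed the weights to be singular on an $h$-set in
the boundary of a John domain. Her proof takes a tree-like partition of
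the domain and embedding theorems on its subtrees from a series of
earlier papers (see \cite{V4,V5} and the references there). In the
critical case with $p<q$, each function is assigned its own hierarchy
of partitions of the tree, and Lifshits' method is applied to the
resulting family of operators. The papers \cite{V2,V3} continue this
approach.

Here we use one linear expansion, the same for all functions
(Lemma~\ref{expansion}). It satisfies a multiplicative inequality,
(\ref{mult}) below, and because of this the critical case is settled by
rounding the coefficients. Trees, adaptive partitions and previously
known weighted embedding theorems are not needed. Apart from elementary
facts, we quote only Sch\"utt's theorem, the Whitney decomposition with
the regularized distance, and the Poincar\'e inequality on a cube.

The individual devices are known. Telescoping along chains of cubes is
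the method of Boman; see \cite{Boj}, and \cite{LO} for distance
weights. Lemma~\ref{summ} is the usual discretization scheme
\cite{Ma,ET}. Inequality (\ref{hardy}) is proved by the standard
H\"older argument for Hardy inequalities; compare \cite[\S 2]{V3}. The
proof of (\ref{mult}) adapts Hedberg's pointwise argument \cite{He}; a
close relative is Temlyakov's inequality for wavelet sums (see
\cite{DV}). Rounding of coefficients is a familiar way to construct
nets in wavelet coding \cite{CDDD}. As in \cite{V1}, the lower
estimates come from functions with disjoint supports.

The theorems are stated in the rest of this section, and \S 2 lists the
tools. The expansion and its two inequalities are obtained in \S 3.
The theorems are proved in \S 4.

We write $B(x,t)$ for the closed Euclidean ball, $\log$ for $\log_2$,
and $s_+$ for $\max\{s,0\}$.

\begin{Def}
A bounded domain $\Omega\subset\R^d$ is a John domain with constant
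$a>0$ and centre $x_*\in\Omega$ if every $x\in\Omega$ can be joined to
$x_*$ by a curve $\zeta_x$, parametrized by arc length with
$\zeta_x(0)=x$, such that $B(\zeta_x(t),at)\subset\Omega$ for all $t$.
\end{Def}

\begin{Def}
Let $h$ be positive and nondecreasing on $(0,1]$. A nonempty compact
set $\Gamma\subset\R^d$ is an $h$-set if it is the support of a finite
measure $\mu$ such that, for some $c_*\ge1$,
$$
c_*^{-1}h(t)\le\mu(B(z,t))\le c_*h(t),\qquad z\in\Gamma,\quad 0<t\le1.
$$
\end{Def}

Fix a John domain $\Omega$ of diameter $R$ and an $h$-set
$\Gamma\subset\partial\Omega$. Let $D(y)=\dist(y,\Gamma)$, measured in
any fixed norm. The weights are $g=\varphi_g(D)$ and $v=\varphi_v(D)$,
where $\varphi_g,\varphi_v$ are positive and continuous on $(0,R]$. For
small $t$ we assume that
\begin{gather*}
h(t)=t^\theta|\log t|^\gamma\tau(|\log t|),\qquad 0\le\theta<d,\\
\varphi_g(t)=t^{-\beta_g}|\log t|^{-\alpha_g}\rho_g(|\log t|),\qquad
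\varphi_v(t)=t^{-\beta_v}|\log t|^{-\alpha_v}\rho_v(|\log t|).
\end{gather*}
Each of $\tau,\rho_g,\rho_v$ is a positive locally absolutely
continuous function $L$ on $(0,\infty)$ with $tL'(t)/L(t)\to0$ as
$t\to\infty$. Let $r\in\N$, $1\le p\le\infty$, $1\le q<\infty$,
$\frac1q+\frac1{q'}=1$, and
$$
s=\frac1q-\frac1p,\quad \delta=r+ds>0,\quad \beta=\beta_g+\beta_v,\quad
\alpha=\alpha_g+\alpha_v,\quad \rho=\rho_g\rho_v .
$$
We always assume one of the following two conditions, and record which
one by $\omega\in\{0,1\}$:
\begin{equation}\label{omega}
\omega=0:\ \ \beta_v<\frac{d-\theta}q;\qquad\quad
\omega=1:\ \ \theta>0,\ \ \beta_v=\frac{d-\theta}q,\ \
\alpha_v>\frac{1-\gamma}q .
\end{equation}

Let ${\cal P}$ be the space of polynomials of degree less than $r$. Let
$X$ be the space of locally integrable functions on $\Omega$ with
$\|f\|_X=\|\nabla^rf/g\|_{L_p(\Omega)}<\infty$, taken modulo
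${\cal P}$. Let $Y=L_{q,v}(\Omega)$, with
$\|f\|_Y=\|vf\|_{L_q(\Omega)}$. Under the hypotheses of each theorem
below there is a continuous linear operator $P:Y\to{\cal P}$ such that
every $f$ with $\|f\|_X<\infty$ lies in $Y$ and
\begin{equation}\label{P}
\|f-Pf\|_Y\le M\|f\|_X .
\end{equation}
This will be proved along the way. Fix any such $P$ and define
$I:X\to Y$ by $If=f-Pf$. Up to an isometry, $I$ is the embedding
$\hat{\cal W}^r_{p,g}(\Omega)\to L_{q,v}(\Omega)$ of \cite{V1}.

The constants in $\lesssim$, $\gtrsim$, $\asymp$, $O(1)$ and those
denoted by $C$ depend only on
$\mathfrak Z_*=(r,d,p,q,g,v,h,a,c_*,R)$. In estimates of $e_n(I)$ they
may also depend on $M$; for the operator of \cite{V1}, and for the one
constructed below, $M\lesssim1$. Throughout, $n\ge2$.

\begin{Trm}\label{th1}
Let $\theta>0$. Put $b=\frac{\delta-\beta}\theta$ and
$\alpha_0=\alpha-\frac\omega q$.
\begin{enumerate}
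\item If $b>\delta/d$, then $e_n(I)\asymp n^{-r/d}$. If
$s_+<b<\delta/d$, then
$$
e_n(I)\asymp n^{s-b}(\log n)^{-\alpha_0-b\gamma}\rho(\log n)\,
\tau^{-b}(\log n).
$$
\item Let $b=s_+$.
\begin{enumerate}
\item If $p\ge q$ and $\alpha_1:=\alpha-\omega-(1-\gamma)s>0$, then
$$
e_n(I)\asymp(\log n)^{-\alpha_1}\rho(\log n)\,\tau^{-s}(\log n).
$$
\item If $p<q$, then
$e_n(I)\asymp n^s(\log n)^{-\alpha_0-s}\rho(\log n)$ for $\alpha_0>-s$,
and $e_n(I)\asymp n^{-\alpha_0}\rho(n)$ for $0<\alpha_0<-s$.
\end{enumerate}
\end{enumerate}
\end{Trm}

\begin{Trm}\label{th2}
If $\theta=0$ and $\beta<\delta$, then $e_n(I)\asymp n^{-r/d}$.
\end{Trm}

For $\theta=0$ the monotonicity of $h$ forces $\gamma\le0$.

\begin{Trm}\label{th3}
Let $\theta=0$, $\beta=\delta$, and let $\rho(t)=(\log t)^{-\lambda}$,
$\tau(t)=(\log t)^\nu$ for large $t$. Put $b=\frac\alpha{1-\gamma}$.
\begin{enumerate}
\item If $b>\delta/d$, then $e_n(I)\asymp n^{-r/d}$. If
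$s_+<b<\delta/d$, then $e_n(I)\asymp n^{s-b}(\log n)^{-\lambda-b\nu}$.
\item Let $b=s_+$ and $\lambda>(1-\nu)s_+$.
\begin{enumerate}
\item If $p\ge q$, then $e_n(I)\asymp(\log n)^{-\lambda+(1-\nu)s}$.
\item If $p<q$, then $e_n(I)\asymp n^s(\log n)^{-\lambda-s}$ for
$\lambda>-s$, and $e_n(I)\asymp n^{-\lambda}$ for $\lambda<-s$.
\end{enumerate}
\end{enumerate}
\end{Trm}

For $p>1$ these are Theorems 1--3 of \cite{V1}; note that
$s-\delta/d=-r/d$. The same argument covers the values $\alpha_0=-s$
and $\lambda=-s$, which are excluded there (Remark~\ref{border}).

\section{Preliminaries}

We use the following elementary properties of entropy numbers (see
\cite{CS,ET}): $e_1(T)=\|T\|$, $e_k(STU)\le\|S\|e_k(T)\|U\|$, and
\begin{equation}\label{add}
e_{k+l-1}(S+T)\le e_k(S)+e_l(T),\qquad
e_k(T)\le4\|T\|\,2^{-(k-1)/{\rm rank}\,T}.
\end{equation}
Covering a segment $[-Tx,Tx]$ also shows that $\|T\|\le2^{k-1}e_k(T)$.

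\begin{trma}[\cite{Sch,ET,K1}]\label{schutt}
Let ${\rm id}_N:l_p^N\to l_q^N$ be the identity of $\R^N$. Then
$$
e_k({\rm id}_N)\asymp
\begin{cases}
\min\{1,\ k^{-1}\log(1+N/k)\}^{-s}&\text{if } p<q \text{ and } k\le N,\\
2^{-k/N}N^s&\text{otherwise.}
\end{cases}
$$
\end{trma}

In particular, for each fixed $u>s_+$,
\begin{equation}\label{power}
e_k({\rm id}_N)\lesssim k^s(N/k)^u,\qquad k,N\in\N .
\end{equation}

Cubes are closed. A cube $Q$ has centre $y_Q$ and side $\ell(Q)$, and
$KQ$ is the concentric cube of side $K\ell(Q)$.

\begin{trma}[{\cite[Ch.~VI, \S\S 1, 2]{St}}]\label{whitney}
The domain $\Omega$ is a locally finite union of dyadic cubes $W$ with
disjoint interiors (Whitney cubes) such that
$\diam W\le\dist(W,\partial\Omega)\le4\diam W$. The sides of two
touching Whitney cubes differ by a factor of at most $4$. There is a
function $\Delta\in C^\infty(\R^d\setminus\Gamma)$ with
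$\Delta\asymp D$ and $|\nabla^k\Delta|\lesssim D^{1-k}$ for
$1\le k\le r$.
\end{trma}

Let $\Pi_Qf\in{\cal P}$ be the orthogonal projection of $f$ onto
${\cal P}$ in $L_2(Q)$. It is defined for $f\in L_1(Q)$, and
$\|\Pi_Qf\|_{L_\infty(2Q)}\lesssim\ell(Q)^{-d}\|f\|_{L_1(Q)}$. Hence
the Poincar\'e inequality on a cube takes the following form.

\begin{trma}[{\cite[\S 1.1.11]{Mz}}]\label{poinc}
If $\nabla^rf\in L_1(2Q)$, then
$\|f-\Pi_Qf\|_{L_1(2Q)}\lesssim\ell(Q)^r\|\nabla^rf\|_{L_1(2Q)}$.
\end{trma}

Call a positive function $L$ on $[1,\infty)$ {\it regular of index}
$\kappa$ if, for each fixed $\varepsilon>0$,
$$
(t'/t)^{\kappa-\varepsilon}\lesssim L(t')/L(t)\lesssim
(t'/t)^{\kappa+\varepsilon},\qquad 1\le t\le t' .
$$
Integrating $L'/L$ shows that $\tau,\rho_g,\rho_v$ are regular of index
$0$. Products and powers of regular functions are regular. The
definition gives $\sum_{l\ge j}L(l)\asymp jL(j)$ for $\kappa<-1$ and
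$\sum_{l\le j}L(l)\asymp jL(j)$ for $\kappa>-1$. For any $\kappa$, the
sums $\sum_{l\le j}2^{\varepsilon l}L(l)$ and
$\sum_{l\ge j}2^{-\varepsilon l}L(l)$ have the order of their $j$-th
terms.

\begin{Lem}\label{summ}
Let $i$ run over a subset of $\Z^2$, let $i_0\in\Z^2$ and
$\varepsilon,\kappa>0$. Suppose that the operators $T_i:X\to Y$ satisfy
$$
e_k(T_i)\le E\,(n/k)^\kappa\,2^{-\varepsilon|i-i_0|},\qquad 1\le k\le n.
$$
Then $\sum T_i$ converges in norm and $e_{Cn}(\sum T_i)\le CE$, where
$C=C(\varepsilon,\kappa)\in\N$.
\end{Lem}

\begin{proof}
The case $k=1$ gives convergence. Put
$k_i=\lceil n2^{-\varepsilon|i-i_0|/(2\kappa)}\rceil$. Then
$\sum(k_i-1)\lesssim n$ and
$e_{k_i}(T_i)\le E\,2^{-\varepsilon|i-i_0|/2}$. Since only finitely
many $k_i$ exceed $1$, the claim follows from (\ref{add}).
\end{proof}

\section{An expansion of functions on a John domain and estimates for
its sums}

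A dilation or a change of norm multiplies $g$, $v$ and $h$ by factors
of order one. So we use the Euclidean norm and assume that
$\diam\Omega=1$. Divide $\Omega$ into the layers
$\Omega_j=\{y\in\Omega:2^{-j}<D(y)\le2^{1-j}\}$, $j\in\N$, and put
\begin{gather*}
g_j=2^{\beta_gj}j^{-\alpha_g}\rho_g(j),\qquad
v_j=2^{\beta_vj}j^{-\alpha_v}\rho_v(j),\qquad
N_j=2^{\theta j}j^{-\gamma}/\tau(j),\\
V_j=j^\omega2^{-jd}v_j^q,\qquad
\sigma_j=2^{-j(r-d/p)}g_jV_j^{1/q}
=2^{(\beta-\delta)j}j^{-\alpha+\omega/q}\rho(j).
\end{gather*}
Then $g\asymp g_j$ and $v\asymp v_j$ wherever $D\asymp2^{-j}$, and
$N_j\asymp1/h(2^{-j})$.

\medskip
{\bf The measure of the layers.} Let $Z_l$ be a maximal subset of
$\Gamma$ with mutual distances greater than $2^{-l}$. The balls of
radius $2^{-l}$ centred in $Z_l$ cover $\Gamma$, and those of radius
$2^{-l-1}$ are disjoint. Let $B=B(z,\varrho)$ with $z\in\Gamma$ and
$\varrho\asymp2^{-j}$. Comparing $\mu$-measures gives
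\begin{equation}\label{net}
\card Z_l\asymp N_l,\qquad
\card(Z_l\cap B)\asymp N_l/N_j\quad\text{if }\ \varrho\ge2^{1-l}.
\end{equation}
The set $\Omega_l\cap B$ is empty unless $2^{-l}<\varrho$. In that case
it is covered by the balls $B(z',3\cdot2^{-l})$ with
$z'\in Z_l\cap B(z,4\varrho)$. Therefore
\begin{equation}\label{layer}
\mes(\Omega_l\cap B)\lesssim2^{-ld}\frac{N_l}{N_j},\qquad
\int_{\Omega\cap B}v^q\lesssim\frac1{N_j}\sum_{l\ge j-C}v_l^q2^{-ld}N_l
\lesssim V_j .
\end{equation}
The last step uses (\ref{omega}): the sequence $v_l^q2^{-ld}N_l$ is a
decreasing exponential times a regular function if $\omega=0$, and is
regular of index $-\alpha_vq-\gamma<-1$ if $\omega=1$.

\medskip
{\bf Types of cubes.} Consider the dyadic cubes $Q$ contained in
Whitney cubes, the Whitney cubes themselves included. They satisfy
$\dist(Q,\partial\Omega)\ge\diam Q$. Hence $2Q\subset\Omega$ and
$\frac13D(y_Q)\le D\le2D(y_Q)$ on $2Q$. We say that $Q$ has {\it type}
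$(j,m)$ if $y_Q\in\Omega_j$ and $\ell(Q)=2^{-j-m}$. Here $m\ge0$,
because $\ell(Q)<D(y_Q)$. Cubes of type $(j,m)$ lie within $C2^{-j}$ of
$Z_j$, so there are $O(2^{md}N_j)$ of them. For fixed $K\ge1$ each of
them satisfies
\begin{equation}\label{shadow}
\int_{\Omega\cap KQ}v^q\lesssim2^{-md}V_j .
\end{equation}
Indeed, if $\diam KQ\le2^{-j-1}$, then $v\asymp v_j$ on $KQ$. Otherwise
$m=O(1)$, and (\ref{layer}) applies.

\begin{Lem}\label{expansion}
There exist a number $K\asymp1$, a Whitney cube $W_0\ni x_*$ with
$\Omega\subset KW_0$, and disjoint index sets $\Xi_{j,m}$
$(j\ge1,\ m\ge0)$ such that for every $f\in X$
\begin{equation}\label{series}
f-\Pi_{W_0}f=\sum_{j,m}2^{-m\delta}\sigma_j
\sum_{\xi\in\Xi_{j,m}}x_\xi(f)A_\xi ,
\end{equation}
with absolute convergence almost everywhere. The functions $A_\xi$ do
not depend on $f$, the functionals $x_\xi$ are linear, and the
following assertions hold.
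\begin{enumerate}
\item To each $\xi\in\Xi_{j,m}$ there corresponds a cube $Q_\xi$ of
type $(j,m)$ with $|A_\xi|\lesssim(2^{-md}V_j)^{-1/q}\chi_{KQ_\xi}$.
Each cube corresponds to $O(1)$ indices.
\item For each $m$ we have
$\|(x_\xi(f))_{\xi\in\Xi_m}\|_{l_p}\le\|f\|_X$, where
$\Xi_m=\bigcup_j\Xi_{j,m}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix a Whitney cube $W_0\ni x_*$. Let $W$ be any Whitney cube, and let
$\zeta$ be the John curve starting at $y_W$. Among the Whitney cubes
meeting $\zeta$, choose distinct cubes $W_0,W_1,\dots,W_k=W$ such that
consecutive ones touch. If $\zeta(t)\in W_i$, then
$$
at\le\dist(\zeta(t),\partial\Omega)\le5\diam W_i,\quad
|y_W-\zeta(t)|\le t,\quad \diam W\le t+5\diam W_i .
$$
Hence $W\subset KW_i$ with $K=K(a,d)$. In particular,
$\Omega\subset KW_0$.

If $y\in W$ is not on the boundary of any dyadic cube, continue this
sequence by the successive dyadic subcubes of $W$ that contain $y$.
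Call the result the {\it chain} of $y$. A {\it link} is a pair $(Q',Q)$
of consecutive cubes of some chain. Let $U(Q',Q)$ be the set of points
whose chain contains this link. Up to a null set it is a union of
cubes, and it lies in $KQ$. Each cube occurs in $O(1)$ links.

Take a link with $Q$ of type $(j,m)$ and side $\ell$. Write
$$
(\Pi_Qf-\Pi_{Q'}f)(y)=\sum_{|{\bf i}|<r}\pi_\xi(f)
\Bigl(\frac{y-y_Q}\ell\Bigr)^{\bf i},\qquad \xi=(Q',Q,{\bf i}).
$$
These triples $\xi$ form $\Xi_{j,m}$, and $Q_\xi=Q$. The set
$2Q\cap2Q'$ contains a cube of side $\asymp\ell$. By
Theorem~\ref{poinc} for $Q$ and $Q'$, the equivalence of norms on
${\cal P}$, and H\"older's inequality,
\begin{equation}\label{coef}
|\pi_\xi(f)|\lesssim\ell^{r-d}\|\nabla^rf\|_{L_1(2Q\cup2Q')}
\lesssim\ell^{r-d/p}g_j\|\nabla^rf/g\|_{L_p(2Q\cup2Q')}.
\end{equation}
On $2Q\cup2Q'$ we have $D\asymp2^{-j}$. So for fixed $m$ a point of
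this set determines $j$, and then the link, up to $O(1)$ possibilities.
Consequently, for large $C$ assertions 1 and 2 hold with
$$
x_\xi=\frac{\pi_\xi}{C\ell^{r-d/p}g_j},\qquad
A_\xi(y)=C(2^{-md}V_j)^{-1/q}\Bigl(\frac{y-y_Q}\ell\Bigr)^{\bf i}
\chi_{U(Q',Q)}(y).
$$

Since $\ell^{r-d/p}g_j(2^{-md}V_j)^{1/q}=2^{-m\delta}\sigma_j$, the
series (\ref{series}) at $y$ is the telescoping sum of
$(\Pi_Qf-\Pi_{Q'}f)(y)$ along the chain of $y$. Let $y$ be a Lebesgue
point of $f$ and of $|\nabla^rf|$. By the first inequality in
(\ref{coef}), the terms are at most $C(f,y)\ell(Q)^r$, so the series
converges absolutely. Finally,
$|\Pi_Qf(y)-f(y)|\lesssim\ell(Q)^{-d}\int_Q|f-f(y)|\to0$ along the
chain.
\end{proof}

The supports of the functions $A_\xi$ overlap without bound near
$\Gamma$. The next lemma controls this overlap. In sums over $\xi$,
the letters $j,m$ denote the type of $Q_\xi$.

\begin{Lem}\label{synth}
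Fix $m$, and let $(c_\xi)_{\xi\in\Xi_m}$ be real numbers. Then
\begin{equation}\label{hardy}
\Bigl\|\sum_\xi|c_\xi A_\xi|\Bigr\|_Y\lesssim
\bigl\|(j^{\omega/q'}c_\xi)\bigr\|_{l_q}.
\end{equation}
If only $O(1)$ values of $j$ occur, the factor $j^{\omega/q'}$ can be
omitted. If $p<q$ and $\beta=\delta$, then
\begin{equation}\label{mult}
\Bigl\|\sum_\xi\sigma_j|c_\xi A_\xi|\Bigr\|_Y\lesssim
\|(c_\xi)\|_{l_p}^{p/q}\ \sup_\xi\sigma_j|c_\xi|^{1-p/q}.
\end{equation}
\end{Lem}

\begin{proof}
For each $j$, a point $y\in\Omega_l$ lies in $KQ_\xi$ for $O(1)$
indices $\xi\in\Xi_{j,m}$, and for none if $j>l+C$. Also
$\|A_\xi\|_Y\lesssim1$ by (\ref{shadow}). This proves the assertion
about $O(1)$ values of $j$.

Put $G_j=2^{\varepsilon j}$ if $\omega=0$ and $G_j=j^\varepsilon$ if
$\omega=1$. Let $G=G_l$ on $\Omega_l$. For small $\varepsilon>0$ the
weight $Gv$ satisfies the same condition in (\ref{omega}) as $v$. So
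(\ref{shadow}) applies to it and gives $\|GA_\xi\|_Y\lesssim G_j$.
Since $\|(j^{-\omega/q'}G_j)_{j\le l+C}\|_{l_{q'}}\lesssim G_l$,
H\"older's inequality yields
$$
\Bigl(\sum_\xi|c_\xi A_\xi(y)|\Bigr)^q\lesssim
\sum_\xi|j^{\omega/q'}c_\xi|^q\,G_j^{-q}\,|G(y)A_\xi(y)|^q .
$$
Integrating against $v^q$, we obtain (\ref{hardy}).

Both sides of (\ref{mult}) are homogeneous of degree one, so we may
assume that the supremum equals $1$. Set
$$
u_\xi=\sigma_j^{\frac q{q-p}}|c_\xi|\le1,\qquad
w_j=\sigma_j^{-\frac p{q-p}}(2^{-md}V_j)^{-1/q},\qquad
H^q=\sum_\xi u_\xi^pw_j^q\chi_{KQ_\xi}.
$$
We have $u_\xi^pw_j^q=|c_\xi|^p(2^{-md}V_j)^{-1}$, so (\ref{shadow})
gives $\|H\|_Y^q\lesssim\sum|c_\xi|^p$. It remains to show that
$\sum\sigma_j|c_\xi A_\xi|\lesssim H$ at each point $y$ with
$0<H(y)<\infty$. If $y\in KQ_\xi$, then
$u_\xi\le\min\{1,(H(y)/w_j)^{q/p}\}$. Hence
$$
\sum_\xi\sigma_j|c_\xi A_\xi|\lesssim\sum_\xi u_\xi w_j\chi_{KQ_\xi}
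\lesssim H\sum_j\min\Bigl\{\frac{w_j}H,\
\Bigl(\frac H{w_j}\Bigr)^{q/p-1}\Bigr\}.
$$
As $\beta=\delta$, the number $w_j$ is $2^{md/q}2^{(d/q-\beta_v)j}$
times a regular function of $j$. By (\ref{omega}), $\beta_v<d/q$. Thus
each interval $[2^i,2^{i+1})$ contains $w_j$ for $O(1)$ values of $j$,
and the last sum is $O(1)$.
\end{proof}

\section{Estimates for the entropy numbers of the embedding}

\begin{proof}[\bf Proof of Theorems \ref{th1}, \ref{th2}, \ref{th3}]
We first put the three theorems in a common form. Let
$S_j=N_1+\dots+N_j$ and $J_t=\{j:\ 2^{t-1}\le S_j/S_1<2^t\}$ for
$t\in\N$. In Theorems \ref{th1} and \ref{th3},
\begin{equation}\label{sigma}
\sigma_j\asymp2^{-bt}\Lambda(t),\qquad j\in J_t,
\end{equation}
where $\Lambda$ is regular of some index $-c$. Indeed:
\begin{itemize}
\item In Theorem \ref{th1} we have $S_j\asymp N_j$. Hence
$\card J_t=O(1)$, $j\asymp t$ and
$2^{\theta j}\asymp2^tt^\gamma\tau(t)$, so
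$\Lambda(t)=t^{-\alpha_0-b\gamma}\rho(t)\tau^{-b}(t)$.
\item In Theorem \ref{th3} we have $S_j\asymp jN_j$. Hence
$\log2j\asymp t$ and $j^{1-\gamma}\asymp2^tt^\nu$, so
$\Lambda(t)=t^{-\lambda-b\nu}$.
\end{itemize}
In Theorem \ref{th2} the sequence $S_j$ grows polynomially and
$\sigma_j$ decays exponentially. So the upper bound in (\ref{sigma})
holds with $b=\delta/d+1$ and $\Lambda=1$. Only this bound will be used
when $b>\delta/d$.

It suffices to prove that $e_n(I)\asymp E(n)$ in the following four
cases:
$$
\begin{array}{lll}
{\rm(i)}& b>\delta/d, & E(n)=n^{-r/d};\\[3pt]
{\rm(ii)}& s_+<b<\delta/d, & E(n)=n^{s-b}\Lambda(\log n);\\[3pt]
{\rm(iii)}& b=s\ge0,\ \ c>s+\omega/q',\quad &
E(n)=(\log n)^{s+\omega/q'}\Lambda(\log n);\\[3pt]
{\rm(iv)}& b=0>s,\ \ c>0, &
E(n)=\sup\limits_{t\ge\log n}\Lambda(t)\min\{1,t/n\}^{-s}.
\end{array}
$$
Cases (i) and (ii) give Theorem \ref{th2} and assertion 1 of the other
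two theorems. Case (iii) gives their assertions 2(a), since
$c-s-\omega/q'$ equals $\alpha_1$ and $\lambda-(1-\nu)s$, respectively.
In case (iv) we have $\beta=\delta$, and the supremum is attained, up
to a constant, at $t=\log n$ if $c>-s$ and at $t=n$ if $c<-s$. This
gives assertions 2(b). In all cases
\begin{equation}\label{doubl}
E(n')\asymp E(n)\qquad\text{for }\ n\le n'\le2n .
\end{equation}

Next we choose $P$. We have $\ell(W_0)\asymp1$, $v\asymp1$ on $W_0$,
and $\int_\Omega v^q\lesssim1$ by (\ref{shadow}). So $\Pi_{W_0}$ is
bounded on $Y$. We shall prove that $I_0f=f-\Pi_{W_0}f$ satisfies
$\|I_0\|\lesssim1$ and $e_n(I_0)\asymp E(n)$. This is enough: for any
other $P$ satisfying (\ref{P}), the operator $I-I_0$ has range in
${\cal P}$ and norm at most $M+C$. Its entropy numbers therefore decay
exponentially, whereas $E(n)$ decays at most polynomially. By
(\ref{add}) and (\ref{doubl}) both estimates pass to $I$ for large $n$,
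and by monotonicity for all $n$.

\medskip
{\it The upper estimate.} By (\ref{doubl}) and the inequality
$\|T\|\le2^{k-1}e_k(T)$, it is enough to show that
$e_{Cn}(I_0)\lesssim E(n)$.

{\bf Step 1. Cases (i) and (ii).} Let $T_{t,m}f$ be the part of
(\ref{series}) with given $m$ and with $j\in J_t$. It has
$N\lesssim2^{t+md}$ terms. By Lemmas \ref{expansion} and \ref{synth},
$T_{t,m}$ factors through ${\rm id}_N$ with outer factors of norms at
most $1$ and $C2^{-m\delta}2^{-bt}\Lambda(t)$. For $\omega=1$ we use
here that $\card J_t=O(1)$. By (\ref{power}), for each fixed $u>s_+$,
\begin{equation}\label{block}
e_k(T_{t,m})\lesssim k^{s-u}\,2^{(u-b)t}\Lambda(t)\,2^{(du-\delta)m}.
\end{equation}

In case (i) put $m_n=\lceil d^{-1}\log n\rceil$. The right side of
(\ref{block}) has the order
$$
n^{-r/d}(n/k)^{u-s}\,2^{(u-b)t}\Lambda(t)\,2^{(du-\delta)(m-m_n)}.
$$
Fix one $u\in(\delta/d,b)$ for $m\le m_n$ and one $u\in(s_+,\delta/d)$
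for $m>m_n$. Lemma~\ref{summ} with $i_0=(0,m_n)$ gives
$e_{Cn}(I_0)\lesssim n^{-r/d}$.

In the other cases put $t_n=\lceil\log n\rceil$. The right side of
(\ref{block}) has the order
$$
n^{s-b}(n/k)^{u-s}\,2^{(u-b)(t-t_n)}\Lambda(t)\,2^{(du-\delta)m},
$$
and $\Lambda(t)\lesssim\Lambda(\log n)(1+|t-t_n|)^C$. Fix
$u\in(b,\delta/d)$. Lemma~\ref{summ} with $i_0=(t_n,0)$ gives
$$
e_{Cn}\Bigl(\sum_{t\le t_n}\sum_{m\ge0}T_{t,m}\Bigr)\lesssim
n^{s-b}\Lambda(\log n)\lesssim E(n).
$$
It remains to prove that $e_{Cn}(T)\lesssim E(n)$, where $Tf$ is the
part of (\ref{series}) with $t>t_n$. In case (ii) this follows in the
same way, with $u\in(s_+,b)$.

{\bf Step 2. Case (iii).} Apply (\ref{hardy}) for each $m$, and then
H\"older's inequality with $\frac1q=\frac1p+s$. Recall that $j\asymp t$
if $\omega=1$, and that $\delta-ds=r$. With $l_{1/0}=l_\infty$, we get
\begin{align*}
\|T\|&\lesssim\sum_m2^{-m\delta}
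\bigl\|\bigl(2^{(t+md)s}\,t^{\omega/q'}2^{-st}\Lambda(t)\bigr)_{t>t_n}
\bigr\|_{l_{1/s}}\\
&=\sum_m2^{-mr}\bigl\|\bigl(t^{\omega/q'}\Lambda(t)\bigr)_{t>t_n}
\bigr\|_{l_{1/s}}\lesssim E(n).
\end{align*}

{\bf Step 3. Case (iv).} For $\xi\in\Xi_{j,m}$ with $j\in J_t$,
$t>t_n$, put
$$
L_\xi=t+md,\qquad \eta_\xi=\bigl((m+1)^2L_\xi/n\bigr)^{1/p}.
$$
Let $\|f\|_X\le1$. Round $x_\xi(f)$ towards zero to an integer multiple
$k_\xi\eta_\xi$ of $\eta_\xi$. Since
$|k_\xi|\le|k_\xi|^p\le|x_\xi(f)|^p\eta_\xi^{-p}$, assertion 2 of
Lemma~\ref{expansion} gives
$$
\sum_\xi L_\xi|k_\xi|\le n\sum_{m\ge0}(m+1)^{-2}\le2n .
$$
The number of integer families with this property is at most
$$
\sum_{(k_\xi)}\exp\Bigl(2n-\sum_\xi L_\xi|k_\xi|\Bigr)
\le e^{2n}\prod_\xi\bigl(1+4e^{-L_\xi}\bigr)\lesssim e^{2n},
$$
because $\sum_\xi e^{-L_\xi}\lesssim\sum_{t,m}(2/e)^{t+md}\lesssim1$.

The errors $c_\xi=x_\xi(f)-k_\xi\eta_\xi$ satisfy
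$|c_\xi|\le|x_\xi(f)|\le1$ and $|c_\xi|\le\eta_\xi$. Thus
$$
|c_\xi|^{1-p/q}\le\min\{1,\eta_\xi^p\}^{-s}\lesssim
(m+1)^3\min\{1,t/n\}^{-s}.
$$
Applying (\ref{mult}) for each $m$, we obtain
\begin{align*}
\Bigl\|Tf-\sum_\xi2^{-m\delta}\sigma_jk_\xi\eta_\xi A_\xi\Bigr\|_Y
&\lesssim\sum_m2^{-m\delta}(m+1)^3
\sup_{t>t_n}\Lambda(t)\min\{1,t/n\}^{-s}\\
&\lesssim E(n).
\end{align*}
So $e_{Cn}(T)\lesssim E(n)$, and the upper estimate is proved.

\medskip
{\it The lower estimate.} A {\it test function} is a nonzero
$F\in C^\infty(\Omega)$ that vanishes on $W_0$ and has
$\|F\|_X<\infty$. Then $I_0F=F$. Call $\|F\|_Y/\|F\|_X$ its
{\it ratio}. Suppose that $F_1,\dots,F_N$ are test functions with
disjoint supports and ratios at least $A$, normalized in $X$. Then
$\|\sum c_iF_i\|_X=\|(c_i)\|_{l_p}$ and
$\|\sum c_iF_i\|_Y\ge A\|(c_i)\|_{l_q}$. Moving the centres of a
covering into the span of the $F_i$ at most doubles the radius, so
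\begin{equation}\label{low}
e_n(I_0)\ge\tfrac12A\,e_n({\rm id}_N).
\end{equation}
Fix $\psi\in C^\infty(\R^d)$ supported in $B(0,1/2)$ and equal to $1$
on $B(0,1/4)$. A {\it bump} is a translate of a dilate of $\psi$.

In case (i), take a Whitney cube other than $W_0$ that touches $W_0$,
and place in it $n$ disjoint bumps of diameter $\asymp n^{-1/d}$. Their
ratios are $\asymp n^{-\delta/d}$. So (\ref{low}) and
Theorem~\ref{schutt} give $e_n(I_0)\gtrsim n^{s-\delta/d}=n^{-r/d}$.

In the other cases we construct the following families of test
functions with disjoint supports:
\begin{itemize}
\item[(A)] for each $N\ge2$, a family of $N$ functions with ratios
$\gtrsim N^{-b}\Lambda(\log N)$;
\item[(B)] in case (iii), a family of $n$ functions with ratios
$\gtrsim n^{-s}E(n)$.
\end{itemize}
By (\ref{low}) and Theorem~\ref{schutt}, (A) with $N=n$ settles case
(ii), and (B) settles case (iii). In case (iv), given $t\ge\log n$, use
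(A) with $N=\lceil4^t\rceil\ge n2^t$. This gives
$e_n(I_0)\gtrsim\Lambda(t)\min\{1,t/n\}^{-s}$, as required.

Both constructions use the following balls. Let $z\in Z_l$ and
$\varrho=2^{-l-3}$, where $l$ is so large that $4\varrho\le\diam W_0$.
Choose $x\in\Omega$ with $|x-z|<\varrho$. The curve $\zeta_x$ is longer
than $\varrho$, and we put $B_{l,z}=B(\zeta_x(\varrho),a\varrho/2)$.
The concentric ball of twice the radius lies in $\Omega$, and its
centre is within $2\varrho$ of $z\in\partial\Omega$. Hence
$B_{l,z}\subset B(z,3\varrho)$, and $a\varrho/2\le D\le3\varrho$ on
$B_{l,z}$. We keep only those $l$ that are multiples of a large
constant $l_0$. Then all these balls are disjoint from each other and
from $W_0$.

{\bf The case $\omega=0$.} Place in each $B_{l,z}$ a bump of the same
diameter. Its ratio is $\asymp\sigma_l$. Normalize these bumps in $X$
and list them as $\psi_1,\psi_2,\dots$ in order of increasing $l$. By
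(\ref{net}) and $N_{l+1}\asymp N_l$, a bump of level $l$ has number
$i\asymp S_l$. So (\ref{sigma}) gives
$\|\psi_i\|_Y\asymp i^{-b}\Lambda(\log i)$ for $i\ge2$, and
$\psi_{N+1},\dots,\psi_{2N}$ form a family (A).

For (B), let $1\le k\le n$ and $F_k=\sum i^{-1/p}\psi_i$, where $i$
runs over $k+n,k+2n,\dots,k+n^2$. For these $i$ we have
$\Lambda(\log i)\asymp\Lambda(\log n)$ and
$\sum1/i\asymp n^{-1}\log n$. Since $b=s$, the ratio of $F_k$ has the
order
$$
\Lambda(\log n)\Bigl(\sum1/i\Bigr)^{1/q-1/p}\asymp n^{-s}E(n).
$$

{\bf The case $\omega=1$.} Let $j_0$ be a large constant, and let $j$
be the least integer $\ge j_0$ with $\card Z_j\ge N$. Then
$S_j\asymp N$, $j\asymp\log N$ and
$\sigma_j\asymp N^{-b}\Lambda(\log N)$. The functions
$\psi_z(y)=\psi(2^j(y-z))$, $z\in Z_j$, have disjoint supports and
vanish on $W_0$.

Let $U_z$ be the union of the balls $B_{l,z'}$ with $4j\le l\le5j$ and
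$z'\in Z_l\cap B(z,2^{-j-3})$. Then $\psi_z=1$ on $U_z$. The sequence
$v_l^q2^{-ld}N_l$ is regular, so (\ref{net}) gives
\begin{equation}\label{Uz}
\int_{U_z}v^q\gtrsim\frac1{N_j}\sum_{4j\le l\le5j,\ l_0\mid l}
v_l^q2^{-ld}N_l\gtrsim V_j .
\end{equation}
By (\ref{layer}),
$$
\|1/g\|_{L_p(\Omega_l\cap B(z,2^{-j}))}\lesssim N_j^{-1/p}\kappa_l,
\qquad \kappa_l:=g_l^{-1}(2^{-ld}N_l)^{1/p}.
$$
Since $\beta_v=(d-\theta)/q$ and $\beta=\delta-\theta b$, we have
$\beta_g+(d-\theta)/p=r-\theta(b-s)$. So $\kappa_l$ is
$2^{-(r-\theta(b-s))l}$ times a regular function. Here
$r-\theta(b-s)>0$, because $b-s<r/d$. Therefore
$$
\|\psi_z\|_X\lesssim2^{jr}N_j^{-1/p}\|(\kappa_l)_{l\ge j}\|_{l_p}
\lesssim2^{jr}N_j^{-1/p}\kappa_j=V_j^{1/q}/\sigma_j .
$$
By (\ref{Uz}), the ratio of $\psi_z$ is $\gtrsim\sigma_j$. This gives
(A).

For (B) take $N=n$. Choose $\Phi\in C_0^\infty((2,7))$ equal to $1$ on
$[3,6]$. With $\Delta$ from Theorem~\ref{whitney}, put
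$$
F_z=j\,\psi_z\,\Phi\bigl(j^{-1}\log(1/\Delta)\bigr),\qquad z\in Z_j .
$$
Then $F_z=j$ on $U_z$, so $\|F_z\|_Y\gtrsim jV_j^{1/q}$. The support of
$F_z$ lies in the layers $\Omega_l$ with $j\le l\le8j$, and
$D\lesssim2^{-2j}$ on it. For $1\le k\le r$, the derivatives of order
$k$ of $j\Phi(j^{-1}\log(1/\Delta))$ are $O(D^{-k})$. Leibniz' rule
gives $|\nabla^rF_z|\lesssim D^{-r}+j2^{jr}\lesssim D^{-r}$. Since
$b=s$, the sequence $2^{lr}\kappa_l$ is regular, and so
$$
\|F_z\|_X\lesssim N_j^{-1/p}
\bigl\|(2^{lr}\kappa_l)_{j\le l\le8j}\bigr\|_{l_p}
\lesssim j^{1/p}V_j^{1/q}/\sigma_j .
$$
Thus the ratio of $F_z$ is $\gtrsim j^{1-1/p}\sigma_j$. This has the
order $n^{-s}E(n)$, because $1-1/p=s+1/q'$. Hence (B) holds, and the
theorems are proved.
\end{proof}

\begin{Rem}\label{border}
In case (iv) the estimate $e_n(I)\asymp E(n)$ was proved for every
$c>0$. Hence in assertion 2(b) of Theorem~\ref{th1} with $\alpha_0=-s$
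we have
$$
e_n(I)\asymp n^s\max_{\log n\le t\le n}\rho(t),
$$
and in assertion 2(b) of Theorem~\ref{th3} with $\lambda=-s$ we have
$e_n(I)\asymp n^s$. Borderline cases of this kind, with the rate $n^s$,
were treated by Vasil'eva in a separate paper \cite{V2}.
\end{Rem}

\end{document}
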